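\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\intgr}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}}

\begin{document}

\title[Bounds for finite free sets]{Lower and upper bounds for finite free sets of set mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $(\gk,r,\gl)\to m$ says that each map $F\colon[\gk]^r\to[\gk]^{<\gl}$ admits a free set with~$m$ elements. Gillibert proved that $(\gl^{+n},n,\gl)\to n+2$, and Gillibert and Wehrung found, for fixed~$r$, free subsets of~$\gl^{+n}$ of size doubly exponential in~$n$. We enlarge the latter free sets in~$\ZFC$: the upper exponent gets multiplied by at least $(r+1)/2$ if $r\geq5$, and by more than ten if $r=4$. For instance, $(\aleph_{27},4,\aleph_0)\to32{,}768$, where~$\aleph_{210}$ was used before. In the other direction, we prove that $(\gl^{+n},n,\gl)\to n+3$ is independent of~$\ZFC$, for regular~$\gl$ and every $n\geq4$. The case $n=4$ settles a question of Gillibert and Wehrung. We also lower the triply exponential consistent upper bound of Mohsenipour and Shelah to $2^{2^{O(n\log n)}}$ for $r\geq4$, and to $2^{2^{n+O(\log n)}}$ for $r\geq6$.
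\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Our subject is the size of the finite free sets that~$\ZFC$ alone can guarantee. Let $F\colon[\gk]^r\to[\gk]^{<\gl}$ be a set mapping of order~$r$. A set $H\subseteq\gk$ is \emph{free} for~$F$ if $F(A)\cap H\subseteq A$ whenever $A\in[H]^r$, and one writes $(\gk,r,\gl)\to m$ if all such maps have free sets of cardinality~$m$. By a theorem of Kuratowski~\cite{Kura51}, free sets with $r+1$ elements are guaranteed exactly from $\gk=\gl^{+r}$ on. For $r\leq3$, that cardinal already yields free sets of all finite sizes, by work of L\'az\'ar~\cite{Laza36}, Hajnal and M\'at\'e~\cite{HaMa75}, and Hajnal (see \cite[Theorem~46.2]{EHMR}). Under~$\GCH$, one even has $(\gl^{+r},r,\gl)\to\gl^+$ for all~$r$ (see \cite[Theorem~45.5]{EHMR}).

For $r\geq4$, the best results in~$\ZFC$ that we know of are those presented by Gillibert and Wehrung~\cite{GiWe}. They are the relation
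 \begin{equation}\label{Eq:n+2}
 (\gl^{+n},n,\gl)\to n+2\,,
 \end{equation}
which comes from Gillibert's thesis~\cite{GillTh}, and, for $2\leq r<n$, the relation
 \begin{equation}\label{Eq:GW}
 (\gl^{+(n-1)},r,\gl)\to E(n,r)\,,\quad\text{where }
 E(n,r):=2^{\intgr{\frac12(1-2^{-r})^{-n/r}}}\,.
 \end{equation}
Both are obtained from estimates of order-dimension. On the negative side, Komj\'ath and Shelah~\cite{KoSh00} proved the consistency of $(\aleph_n,4,\aleph_0)\not\to t_n$ for an iterated Ramsey number~$t_n$. Mohsenipour and Shelah~\cite{MoSh18} replaced~$t_n$ by the least integer~$s_n$ with $s_n\to(5)^3_{3^{n+1}}$, which is triply exponential in~$n$. Gillibert and Wehrung ask in \cite[Section~6]{GiWe} whether~$E(n,4)$ can be improved, and whether $(\aleph_4,4,\aleph_0)\to7$ holds. The second problem reappears as \cite[Question~1.1]{MoSh18}. We answer both.

We first improve~\eqref{Eq:GW}. The order-dimension method spends one cardinal on each linear ordering, and it frees a point from the sets lying entirely below it. We spend two cardinals on each ordering, and allow one exceptional element above the point. For every infinite cardinal~$\gl$ and all positive integers~$N$ and~$p$, this gives (cf. Propositions~\ref{P:Random} and~\ref{P:Sidon})
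 \begin{align}
 (\gl^{+(2N-1)},r,\gl)&\to2^{\intgr{\frac12(1-(r+1)2^{-r})^{-N/r}}}
 \qquad(r\geq5)\,,\label{Eq:New5}\\
 (\gl^{+(4p+3)},4,\gl)&\to2^{\left\lceil2^{-p}\binom{2p}{p}\right\rceil}\,.
 \label{Eq:New4}
 \end{align}
By Bernoulli's inequality, \eqref{Eq:New5} allows us to replace $E(n,r)$ by $E((r+1)\intgr{n/2},r)$ in~\eqref{Eq:GW}. The relation~\eqref{Eq:New4} replaces $E(n,4)$, which is roughly $2^{2^{n/43}}$, by $2^{2^{n/4-O(\log n)}}$. Two numerical instances of the method are
 \[
 (\aleph_{27},4,\aleph_0)\to32{,}768\quad\text{and}\quad(\aleph_5,4,\aleph_0)\to9\,.
 \]
The estimates in~\cite{GiWe} require~$\aleph_{210}$ and~$\aleph_7$, respectively.

We then show how far such improvements can go. Assume~$\GCH$, let~$\gl$ be regular, and let $n\geq4$. We construct a cardinal-preserving generic extension in which (cf. Corollaries~\ref{C:n+3} and~\ref{C:Double})
 \begin{align}
 (\gl^{+n},n,\gl)&\not\to n+3\,,\label{Eq:Neg1}\\
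 (\gl^{+n},r,\gl)&\not\to2^{(2n+4)^{2n+4}}&&(4\leq r\leq n)\,,\label{Eq:Neg2}\\
 (\gl^{+n},r,\gl)&\not\to2^{(n+2)2^{n+7}}&&(6\leq r\leq n)\,.\label{Eq:Neg3}
 \end{align}
In particular, $(\aleph_4,4,\aleph_0)\to7$ is independent of~$\ZFC$.

To sum up, suppose that~$\ZFC$ is consistent and, for $4\leq r\leq n$, let $m(n,r)$ be the largest integer~$m$ such that~$\ZFC$ proves $(\aleph_n,r,\aleph_0)\to m$. Then $m(n,n)=n+2$. For each fixed $r\geq6$, the order of magnitude of $\lg\lg m(n,r)$ is exactly~$n$. For $r\in\set{4,5}$ a logarithmic gap remains, as we only place that order of magnitude between~$n$ and $n\lg n$.

Our forcing refines the one of Mohsenipour and Shelah, in which a set mapping is generated by $n+1$ distance-like functions. The new point is to make the conditions keep track of the amalgamations performed in the proof of the chain condition, and to choose those amalgamations so that each distance function is tied to the previous one. We call the resulting structures \emph{frames} (Definition~\ref{D:Frame}). Once frames are available, the proofs of \eqref{Eq:Neg1}--\eqref{Eq:Neg3} are finite combinatorics.

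\section{Basic concepts}\label{S:Basic}

\subsection{Set theory}
We write $|X|$ for the cardinality of a set~$X$, and $f``X$ for its image under a map~$f$. The sets $[X]^\gl$ and $[X]^{<\gl}$ consist of the subsets of~$X$ of cardinality~$\gl$, respectively less than~$\gl$. A \emph{pair} is a two-element set. The $n$-th successor of an infinite cardinal~$\gl$ is~$\gl^{+n}$. Regular cardinals are infinite, and a non-negative integer is the set of its predecessors. A map~$F$ on sets is \emph{isotone} if $A\subseteq B$ implies $F(A)\subseteq F(B)$.

We shall use L\'az\'ar's relation $(\gl^+,1,\gl)\to\gl^+$, valid for every infinite~$\gl$ \cite[Corollary~44.2]{EHMR}. In forcing, $q\leq p$ means that~$q$ is stronger than~$p$. A forcing is \emph{${<}\mu$-closed} if all decreasing sequences of length less than~$\mu$ have lower bounds.

\subsection{Finite combinatorics}
The symbol~$\lg$ stands for the binary logarithm. Random choices from finite sets are uniform. We need Ramsey's Theorem with its usual bound: if $N\geq2$ and the pairs of a set with $N^{N^2}$ elements are colored with~$N$ colors, then there is a homogeneous set with~$N$ elements.

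\section{Large free sets from linear orderings}\label{S:Lower}

All results of this section are theorems of~$\ZFC$, and~$\gl$ is any infinite cardinal.

\begin{definition}\label{D:Tops}
Let~$M$ be a finite set. For a linear ordering of~$M$, an element~$x$ \emph{almost tops} a subset~$A$ if $x\notin A$ and at most one element of~$A$ is above~$x$. A family of linear orderings of~$M$ is \emph{$r$-sufficient} if for all $A\in[M]^r$ and all $x\in M\setminus A$, the element~$x$ almost tops~$A$ in some member of the family.
\end{definition}

The next lemma is essentially known. Its method goes back to Hajnal and M\'at\'e (cf. \cite[Section~46]{EHMR}), and the case $\gl=\aleph_0$ is stated by Avil\'es and Pi\~na \cite[Section~6]{AvPi}.

\begin{lemma}\label{L:TopTwo}
Let $G\colon[\gl^+]^{<\go}\to[\gl^+]^{<\gl}$ be isotone and let~$M$ be a finite chain. Then there is a one-to-one map $h\colon M\to\gl^+$ such that $h(x)\notin G(h``A)$ whenever~$x$ almost tops~$A$.
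\end{lemma}

\begin{proof}
We may take $M=\set{0,\dots,m-1}$. Put $K_0:=\gl^+$. Given $h(0)$, \dots, $h(i-1)$ and a set~$K_i$ of cardinality~$\gl^+$, use L\'az\'ar's relation to find $H_i\subseteq K_i$, of cardinality~$\gl^+$, which is free for the map $\set{\eta}\mapsto G(\set{h(0),\dots,h(i-1),\eta})\cap K_i$. Pick $h(i)\in H_i$ and put $K_{i+1}:=H_i\setminus\set{h(i)}$. If~$i$ almost tops~$A$, then $h``A\subseteq\set{h(0),\dots,h(i-1),\eta}$ for some $\eta\in K_{i+1}$, and so $h(i)\notin G(h``A)$.
\end{proof}

We combine several orderings in the manner of the Product Lemma of~\cite{GiWe}.

\begin{proposition}\label{P:Sufficient}
If a finite set~$M$ carries an $r$-sufficient family of $N\geq1$ linear orderings, then $(\gl^{+(2N-1)},r,\gl)\to|M|$.
\end{proposition}

\begin{proof}
Put $\gl_i:=\gl^{+2i}$ for $i<N$. The cartesian product $\Pi:=\prod_{i<N}\gl_i^+$ has cardinality $\gl^{+(2N-1)}$. Let $F\colon[\Pi]^r\to[\Pi]^{<\gl}$. We define one-to-one maps $h_i\colon M\to\gl_i^+$ by downward induction on~$i$. Suppose that~$h_j$ is defined for all $j>i$. For finite $S\subseteq\gl_i^+$, put
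 \begin{align*}
 \Pi_i(S)&:=\setm{u\in\Pi}{u(i)\in S\text{, and }u(j)\in h_j``M\text{ whenever }i<j<N}\,,\\
 G_i(S)&:=\setm{u(i)}{u\in F(B)\text{ for some }B\in[\Pi_i(S)]^r}\,.
 \end{align*}
The set $\Pi_i(S)$ is finite if $i=0$, and it has at most $\gl_{i-1}^+$ elements otherwise. In both cases $|G_i(S)|<\gl_i$. As~$G_i$ is isotone, we may let~$h_i$ be the map given by Lemma~\ref{L:TopTwo} for~$G_i$ and the $i$-th ordering.

Put $h(x):=(h_i(x))_{i<N}$. Let $A\in[M]^r$ and $x\in M\setminus A$. For each~$i$ we have $h``A\subseteq\Pi_i(h_i``A)$. Hence $h(x)\in F(h``A)$ would imply $h_i(x)\in G_i(h_i``A)$ for all~$i$, which fails for an ordering in which~$x$ almost tops~$A$. Therefore $h``M$ is free.
\end{proof}

\begin{corollary}\label{C:Nine}
The relation $(\gl^{+5},4,\gl)\to9$ holds.
\end{corollary}

\begin{proof}
Take nine points $a_i$, $b_i$, $c_i$, for $i\in\mathbb{Z}/3\mathbb{Z}$. Let the $i$-th ordering begin, from the top, with $a_i>b_i>c_i>c_{i+1}>c_{i+2}$. In that ordering, each of~$a_i$ and~$b_i$ almost tops every set not containing it. The sets of elements above~$c_0$ in the three orderings are $\set{a_0,b_0}$, $\set{a_1,b_1,c_1,c_2}$, and $\set{a_2,b_2,c_2}$, and no four-element set meets each of them twice. The same goes for~$c_1$ and~$c_2$ by symmetry. Hence the family is $4$-sufficient.
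\end{proof}

For large sets we use lexicographic orderings, as in Hajnal's construction reported by Spencer~\cite{Spen71}. Let~$t$ be a positive integer. Each $s\in\set{0,1}^t$ defines a linear ordering of $\set{0,1}^t$, in which~$a$ is above~$x$ if{f} $s(\delta)\neq x(\delta)$, where~$\delta$ is the first coordinate at which~$a$ and~$x$ differ. Call a \emph{test} any sequence $((\delta_i,\varepsilon_i))_{i<r}$ of elements of $t\times\set{0,1}$ such that $\delta_i=\delta_j$ implies $\varepsilon_i=\varepsilon_j$. Say that~$s$ \emph{passes} the test if $s(\delta_i)\neq\varepsilon_i$ for at most one~$i$.

Given $x\notin A=\setm{a_i}{i<r}$, let~$\delta_i$ be the first coordinate at which~$a_i$ and~$x$ differ, and put $\varepsilon_i:=x(\delta_i)$. This is a test, and if~$s$ passes it, then~$x$ almost tops~$A$ in the ordering defined by~$s$. So Proposition~\ref{P:Sufficient} yields the following.

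\begin{lemma}\label{L:Tests}
If there are~$N$ elements of $\set{0,1}^t$ such that every test is passed by one of them, then $(\gl^{+(2N-1)},r,\gl)\to2^t$.
\end{lemma}

\begin{proposition}\label{P:Random}
Let $r\geq5$ and $N\geq1$, and put $t:=\intgr{\frac12(1-(r+1)2^{-r})^{-N/r}}$. Then $(\gl^{+(2N-1)},r,\gl)\to2^t$.
\end{proposition}

\begin{proof}
We may assume that $t>0$. Consider a test involving $r-u$ distinct coordinates. At least $r-2u$ of those occur only once. Hence a random~$s$ passes the test with probability at least $2^{u-r}v$, where $v:=\max\set{1,r+1-2u}$. If $v\geq2$, then $2^uv\geq(1+u)v\geq v+2u$. If $v=1$, then $2u\geq r\geq5$, so $u\geq3$ and again $2^uv\geq v+2u$. As $v+2u\geq r+1$, the probability is at least $(r+1)2^{-r}$.

There are fewer than $(2t)^r$ tests, and $(2t)^r(1-(r+1)2^{-r})^N\leq1$. So~$N$ independent random elements satisfy the assumption of Lemma~\ref{L:Tests} with positive probability.
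\end{proof}

For $r=4$, the tests ask for little more than a Sidon set of binary vectors. We use the classical construction of such sets from finite fields (cf. Lindstr\"om~\cite{Lind69}).

\begin{proposition}\label{P:Sidon}
Let $p\geq1$ and put $t:=\left\lceil2^{-p}\binom{2p}{p}\right\rceil$. Then $(\gl^{+(4p+3)},4,\gl)\to2^t$.
\end{proposition}

\begin{proof}
Let~$K$ be the field with~$2^p$ elements, and identify the additive group~$K^2$ with $\set{0,1}^{2p}$. A random translate of $\setm{(\alpha,\alpha^3)}{\alpha\in K}$ contains any given vector with probability~$2^{-p}$. Hence some translate contains~$t$ distinct vectors $v_i=(\alpha_i,\alpha_i^3)+w$, for $i<t$, each with exactly~$p$ coordinates equal to~$1$. For $\nu<2p$, define $s_\nu\in\set{0,1}^t$ by $s_\nu(i):=v_i(\nu)$. We apply Lemma~\ref{L:Tests} to the~$s_\nu$ together with the two constant sequences, so $N=2p+2$.

Up to order, a test passed by neither constant sequence has the form $(i,0)$, $(j,0)$, $(k,1)$, $(l,1)$, with $\set{i,j}\cap\set{k,l}=\es$. Suppose that $v_i+v_j=v_k+v_l$ in~$\mathbb{Z}^{2p}$. If $i=j$, then $v_k=v_i$, which is false. So $i\neq j$, and reduction modulo~$2$ gives $\alpha_i+\alpha_j=\alpha_k+\alpha_l\neq0$ and $\alpha_i^3+\alpha_j^3=\alpha_k^3+\alpha_l^3$. From the identity $\alpha^3+\beta^3=(\alpha+\beta)^3+\alpha\beta(\alpha+\beta)$ we get $\alpha_i\alpha_j=\alpha_k\alpha_l$. Hence $\set{\alpha_i,\alpha_j}=\set{\alpha_k,\alpha_l}$, a contradiction.

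Thus $v_i+v_j$ and $v_k+v_l$ are distinct integer vectors with the same sum of coordinates. It follows that $s_\nu(i)+s_\nu(j)<s_\nu(k)+s_\nu(l)$ for some~$\nu$. This~$s_\nu$ passes the test, as it makes $s_\nu(i)+s_\nu(j)+2-s_\nu(k)-s_\nu(l)$ errors.
\end{proof}

For $p=6$ we get $t=\lceil924/64\rceil=15$, whence $(\aleph_{27},4,\aleph_0)\to32{,}768$.

\section{Frames}\label{S:Frames}

For a finite set~$A$ of ordinals, put $d_0(A):=\sup\setm{x+1}{x\in A}$. By a \emph{diameter} on a set~$X$ we mean a map~$d$ from~$[X]^{<\go}$ to the ordinals which is positive on pairs and satisfies $d(A)=\sup\setm{d(e)}{e\in[A]^2}$. No triangle inequality is assumed. We abbreviate $d(\set{x,y})$ by $d(x,y)$.

Given diameters $d_1$, \dots, $d_n$ on a set~$X$ of ordinals, we put, for $k\leq n$ and finite $A\subseteq X$,
 \[
 F_k(A):=\setm{x\in X}{d_j(A\cup\set{x})=d_j(A)\text{ for all }j\leq k}\,.
 \]
Up to notation, these are the generated set mappings of~\cite{MoSh18}. Note that $A\subseteq F_k(A)$, that $F_k(\es)=\es$, and that $F_k(\set{x})=\set{x}$ if $k>0$.

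\begin{definition}\label{D:Frame}
Let $1\leq k\leq n$. A \emph{$k$-split} of a finite set $B\subseteq X$ is a triple $(R,C,D)$ of disjoint sets with union~$B$, with~$C$ and~$D$ nonempty, such that
\begin{itemize}
\item[(S1)] a pair $e\subseteq B$ satisfies $d_k(e)=d_k(B)$ if{f} it meets both~$C$ and~$D$;
\item[(S2)] $F_{k-1}(R)\cap C=\es$ and $F_{k-1}(R\cup C)\cap D=\es$;
\item[(S3)] if $F_{k-1}(R\cup D)\cap C\neq\es$, then $d_{k-1}(R\cup C)<d_{k-1}(B)$.
\end{itemize}
We call $(d_1,\dots,d_n)$ an \emph{$n$-frame on~$X$} if every finite subset of~$X$ with at least two elements has a $k$-split whenever $1\leq k\leq n$. The frame is \emph{$r$-free} if $F_n(A)=A$ for all $A\in[X]^r$.
\end{definition}

An $n$-frame on~$X$ restricts to an $n$-frame on any $H\subseteq X$, with $F_k(A)$ replaced by $F_k(A)\cap H$. This restriction is $r$-free if{f}~$H$ is free for the restriction of~$F_n$ to~$[X]^r$.

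\begin{lemma}\label{L:Frame}
The following statements hold in every $n$-frame, for each $k\leq n$.
\begin{itemize}
\item[(i)] The map~$F_k$ is isotone.
\item[(ii)] Let $(R_j,C_j,D_j)$ be a $j$-split of~$B$ and let $c_j\in C_j$, for $1\leq j\leq n$. Put $c_0:=\max B$. Then $B\subseteq F_k(\set{c_0,\dots,c_k})$.
\item[(iii)] If~$B$ is a finite subset of $F_n(A)$, then $d_k(B)\leq d_k(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove~(i) and~(ii) by induction on~$k$. Both are clear for $k=0$.

(i). Let $A\subseteq A'$ and suppose that $x\in F_k(A)\setminus F_k(A')$. Put $B:=A'\cup\set{x}$. As $x\in F_{k-1}(A')$, we have $d_k(A')<d_k(B)$. Let $(R,C,D)$ be a $k$-split of~$B$. By~(S1), one of~$C$, $D$ equals~$\set{x}$. The other one misses~$A$, because $d_k(A\cup\set{x})=d_k(A)<d_k(B)$. Hence $A\subseteq R$, so $x\in F_{k-1}(R)\subseteq F_{k-1}(R\cup C)$. This contradicts~(S2).

(ii). As $D_k\subseteq F_{k-1}(\set{c_0,\dots,c_{k-1}})$, it follows from~(i) and~(S2) that one of $c_0$, \dots, $c_{k-1}$ lies in~$D_k$. So $d_k(\set{c_0,\dots,c_k})=d_k(B)$ by~(S1). As also $B\subseteq F_{k-1}(\set{c_0,\dots,c_k})$, the conclusion follows.

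(iii). Let $x,y\in B$. By~(i), $y\in F_n(A\cup\set{x})$, so $d_k(A\cup\set{x,y})=d_k(A\cup\set{x})=d_k(A)$.
\end{proof}

The iteration below, and the way two conditions are amalgamated, are those of \cite[Section~2]{MoSh18}, which continues~\cite{KoSh00}. In order to secure~(S3), we carry an additional property~(b) through the iteration. It resembles the unboundedness properties of Todorcevic's $\rho$-functions~\cite{Todo07}.

\begin{proposition}\label{P:Forcing}
Assume~$\GCH$, let~$\gl$ be regular, and let $n<\go$. In some cardinal-preserving generic extension, there is an $n$-frame on a set~$X$ of cardinality~$\gl^{+n}$ such that $|F_n(A)|<\gl$ for every finite $A\subseteq X$.
\end{proposition}

\begin{proof}
Put $\gk:=\gl^{+n}$ and $\mu_k:=\gl^{+(n-k)}$. By induction on $k\leq n$, we construct a cofinality-preserving generic extension~$V_k$, with no new sequences of ordinals of length less than~$\mu_k$, which contains a $k$-frame on an unbounded set $X_k\subseteq\gk$ satisfying the following in~$V_k$.
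\begin{itemize}
\item[(a)] $d_k(A)<\mu_k$ and $|F_k(A)|<\mu_k$, for all finite $A\subseteq X_k$.
\item[(b)] Suppose that $k<n$. Let $\gamma<\mu_k$ and let $(t_\alpha)_{\alpha<\mu_k}$ be a sequence of pairwise disjoint elements of $[X_k]^{<\mu_{k+1}}$. Then there is $I\subseteq\mu_k$, of cardinality~$\mu_{k+1}$, such that each set $F_k(A)$ with $d_k(A)\leq\gamma$ meets~$t_\alpha$ for fewer than~$\mu_{k+1}$ indices $\alpha\in I$.
\end{itemize}
Let~$V_0$ be the ground model and let $X_0:=\gk$. As $F_0(A)=d_0(A)$, both properties hold: for~(b), use indices~$\alpha$ with $t_\alpha\cap\gamma=\es$.

Now let $k>0$ and work in~$V_{k-1}$. Write $\mu:=\mu_k$, $F:=F_{k-1}$, and $d:=d_{k-1}$. Then $\mu^{<\mu}=\mu$ and $\mu_{k-1}=\mu^+$. The letters~$A$ and~$A'$ will denote finite sets.

A \emph{condition}~$p$ consists of a set $s_p\in[X_{k-1}]^{<\mu}$ and a diameter~$d^p$ on~$s_p$, with values in~$\mu$, such that the restrictions of $d_1$, \dots, $d_{k-1}$ followed by~$d^p$ form a $k$-frame on~$s_p$. Let~$F^p$ be the map~$F_k$ of that frame, and put $h_p:=\sup\setm{d^p(A)+1}{A\subseteq s_p}$, so $0<h_p<\mu$. Let $q\leq p$ hold if $s_p\subseteq s_q$, $d^q$ extends~$d^p$, and
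\begin{itemize}
\item[(O1)] $F^q(A)=F^p(A)$ for all $A\subseteq s_p$;
\item[(O2)] for each $A\subseteq s_q$ with $d^q(A)<h_p$, there is $A'\subseteq s_p$ such that $d^p(A')\leq d^q(A)$ and $F^q(A)\cap s_p\subseteq F^p(A')$.
\end{itemize}
This relation is transitive, because $q\leq p$ implies $h_p\leq h_q$. Let~$q$ be the union of a nonempty decreasing sequence of fewer than~$\mu$ conditions. Each $A\subseteq s_q$ is contained in~$s_p$ for some term~$p$, and then $F^q(A)=F^p(A)$ by~(O1). Hence~$q$ is a condition and a lower bound of the sequence. So the forcing is ${<}\mu$-closed.

\step{Adding a point}
Let~$p$ be a condition, let $h_p\leq h<\mu$, and let $x\in X_{k-1}$ be above all elements of~$s_p$. Define~$q$ on $s_p\cup\set{x}$ by extending~$d^p$ with $d^q(x,y):=h$ for all $y\in s_p$. If $x\in B\subseteq s_q$ and $2\leq|B|<\go$, then $(\es,B\setminus\set{x},\set{x})$ is a $k$-split of~$B$. Indeed, (S1) and~(S2) are clear, the conclusion of~(S3) holds if $k=1$, and its premise fails if $k>1$. Clause~(O1) holds because $x\notin F_0(A)$ for $A\subseteq s_p$. The only new set to consider in~(O2) is~$\set{x}$, for which $A'=\es$ works. Hence $q\leq p$. It follows that the generic union~$X_k$ of the sets~$s_p$ is unbounded in~$\gk$, and that for each $\gamma<\mu$ the conditions~$p$ with $h_p>\gamma$ are dense.

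\step{The $\mu^+$-chain condition}
Let~$p_\alpha$, for $\alpha<\mu^+$, be conditions, with associated $s_\alpha$, $d^\alpha$, $F^\alpha$. As $\mu^{<\mu}=\mu$, we may assume that the~$s_\alpha$ form a $\Delta$-system with root~$s$. Put $t_\alpha:=s_\alpha\setminus s$. There are at most~$\mu$ isomorphism types over~$s$, so we may assume that for all~$\alpha$, $\beta$ some bijection $s_\beta\to s_\alpha$ fixes~$s$ pointwise and carries $d^\beta$, $F^\beta$ to $d^\alpha$, $F^\alpha$. In particular, $h:=h_{p_\alpha}$ does not depend on~$\alpha$. Since the values of~$F$ have at most~$\mu$ elements, a further thinning out ensures that
 \begin{equation}\label{Eq:Thin}
 F(A)\cap t_\beta=\es\quad\text{if }A\subseteq s\,,\text{ or if }
 A\subseteq s_\alpha\text{ for some }\alpha<\beta\,.
 \end{equation}
The ordinals $\beta<\mu^+$ such that $d(A)<\beta$ whenever $\alpha<\beta$ and $A\subseteq s_\alpha$ form a closed unbounded set. If~$\beta$ has cofinality~$\mu$, then those values $d(A)$, for $A\subseteq s_\beta$, that lie below~$\beta$ are bounded below~$\beta$. By Fodor's Lemma, there are a stationary subset~$S$ of our closed unbounded set and $\gamma<\mu^+$ such that
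 \[
 d(A)\leq\gamma\ \text{ or }\ d(A)\geq\beta\,,\qquad
 \text{for all }\beta\in S\text{ and all }A\subseteq s_\beta\,.
 \]
Apply~(b), at stage $k-1$, to~$\gamma$ and $(t_\alpha)_{\alpha\in S}$. We get $I\subseteq S$ of cardinality~$\mu$. Pick $\beta\in S$ above all elements of~$I$. As~$\mu$ is regular and~$s_\beta$ has fewer than~$\mu$ finite subsets, there is $\alpha\in I$ such that~$t_\alpha$ misses $F(A)$ for all $A\subseteq s_\beta$ with $d(A)\leq\gamma$. Consequently,
 \begin{equation}\label{Eq:Jump}
 \text{if }A\subseteq s_\beta\,,\ A'\subseteq s_\alpha\,,\text{ and }
 F(A)\cap t_\alpha\neq\es\,,\text{ then }d(A')<\beta\leq d(A)\,.
 \end{equation}

Define~$q$ on $s_\alpha\cup s_\beta$ by extending~$d^\alpha$ and~$d^\beta$ with $d^q(x,y):=h$ for all $x\in t_\alpha$ and $y\in t_\beta$. If a finite set $B\subseteq s_q$ meets both~$t_\alpha$ and~$t_\beta$, then $(B\cap s,B\cap t_\alpha,B\cap t_\beta)$ is a $k$-split of~$B$: (S1) holds by the choice of~$h$, (S2) by~\eqref{Eq:Thin}, and~(S3) by~\eqref{Eq:Jump}. Thus~$q$ is a condition.

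Let $A\subseteq s_\alpha$ and $x\in t_\beta$. If $A\subseteq s$, then $x\notin F(A)$. Otherwise $d^q(A\cup\set{x})=h>d^q(A)$. In both cases $x\notin F^q(A)$. This proves~(O1) for~$q$ and~$p_\alpha$, and the same argument applies to~$p_\beta$. A set $A\subseteq s_q$ with $d^q(A)<h$ is contained in~$s_\alpha$ or in~$s_\beta$. In the first case put $A':=A$. In the second case let~$A'$ be the image of~$A$ under the isomorphism $s_\beta\to s_\alpha$, so that $F^q(A)\cap s_\alpha=F^\beta(A)\cap s\subseteq F^\alpha(A')$. This proves~(O2) for~$p_\alpha$, and symmetrically for~$p_\beta$. Hence~$p_\alpha$ and~$p_\beta$ are compatible.

So the generic extension~$V_k$ preserves cofinalities. The generic union~$d_k$ of the~$d^p$ completes a $k$-frame on~$X_k$. If~$p$ is in the generic filter and $A\subseteq s_p$, then $F_k(A)=F^p(A)$. This gives~(a).

\step{Verification of \textup{(b)}}
Let $k<n$ and put $\nu:=\mu_{k+1}$, so $\nu<\mu$. Let $\gamma<\mu$, and let~$p_0$ force that $(\dot t_\alpha)_{\alpha<\mu}$ is a sequence as in~(b). We may assume that $h_{p_0}>\gamma$. We construct a decreasing sequence $(p_i)_{i\leq\nu}$, taking unions at limits, together with distinct ordinals~$\alpha_i$ and sets~$u_i$, for $i<\nu$, such that
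 \[
 p_{i+1}\Vdash\dot t_{\alpha_i}=u_i\quad\text{and}\quad
 u_i\subseteq s_{p_{i+1}}\setminus s_{p_i}\,.
 \]
This is possible: fewer than~$\mu$ of the~$\dot t_\alpha$ can meet~$s_{p_i}$, and ${<}\mu$-closure allows us first to decide one of the others, and then to put all its elements into the domain of a condition.

We claim that $q:=p_\nu$ forces $I:=\setm{\alpha_i}{i<\nu}$ to be as required. Take a generic filter containing~$q$, and let $d_k(A)\leq\gamma$. By~(O2), applied to an extension of~$q$ in the filter whose domain contains~$A$, there is $A'\subseteq s_q$ with $F_k(A)\cap s_q\subseteq F^q(A')$. Choose $j<\nu$ with $A'\subseteq s_{p_j}$. Then $F^q(A')\subseteq s_{p_j}$ by~(O1). Hence $F_k(A)$ misses~$u_i$ whenever $j\leq i<\nu$.
\end{proof}

In view of Proposition~\ref{P:Forcing}, it remains to bound the size of a finite set carrying an $r$-free $n$-frame.

\section{Free sets with $n+3$ elements}\label{S:n+3}

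Throughout this section we fix $n\geq4$ and an $n$-free $n$-frame on a finite set~$H$. A subset~$B$ of~$H$ is \emph{large} if $|B|>n$. For each large~$B$, we put $C_0(B):=\set{\max B}$ and we choose a $k$-split $(R_k(B),C_k(B),D_k(B))$ of~$B$, for $1\leq k\leq n$.

\begin{lemma}\label{L:Word}
Let~$B$ be large.
\begin{itemize}
\item[(i)] If $k\geq1$ and a large set $B'\subseteq B$ meets both $C_k(B)$ and $D_k(B)$, then $C_k(B')=C_k(B)\cap B'$.
\item[(ii)] The sets $C_0(B)$, \dots, $C_n(B)$ are distinct singletons.
\end{itemize}
\end{lemma}

\begin{proof}
Pick any $c_k\in C_k(B)$, for $k\leq n$. If two of those coincide, then they all lie in some $A\in[B]^n$, and Lemma~\ref{L:Frame} gives $B\subseteq F_n(A)=A$, which is absurd. So the sets $C_k(B)$ are pairwise disjoint. By Lemma~\ref{L:Frame} again, it follows that
 \begin{equation}\label{Eq:Inside}
 C_k(B)\subseteq F_{k-1}(B\setminus C_k(B))\,,\quad
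 \text{for every large }B\text{ and every }k\geq1\,.
 \end{equation}

(i). By~(S1), the sets $C_k(B')$ and $D_k(B')$ are $C_k(B)\cap B'$ and $D_k(B)\cap B'$ in some order. If $C_k(B')=D_k(B)\cap B'$, then~\eqref{Eq:Inside} for~$B'$ shows that $D_k(B)$ meets $F_{k-1}(B\setminus D_k(B))$. This contradicts~(S2).

(ii). Suppose that $|C_k(B)|\geq2$. Choose $B'\in[B]^{n+1}$ containing two elements of $C_k(B)$ and one of $D_k(B)$. Then $|C_k(B')|\geq2$ by~(i). This is impossible, as the $n+1$ nonempty subsets $C_j(B')$ of~$B'$ are disjoint.
\end{proof}

The \emph{word} of a large set~$B$ is the sequence $w(B):=c_0c_1\dots c_n$, where $C_k(B)=\set{c_k}$. We say that~$c_k$ has \emph{position}~$k$. The following deletion rule is the place where~(S3) is used.

\begin{lemma}\label{L:Delete}
Let $B\subseteq H$ with $|B|\geq n+2$ and $w(B)=c_0\dots c_n$, and let $j\leq n$. Then there are an integer~$e$ with $j\leq e\leq n$ and an element $z\notin\set{c_0,\dots,c_n}$ such that
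 \[
 w(B\setminus\set{c_j})=c_0\dots c_{j-1}\;c_{j+1}\dots c_e\;z\;c_{e+1}\dots c_n\,,
 \]
and $D_k(B)=\set{c_j}$ whenever $j<k\leq e$.
\end{lemma}

\begin{proof}
Put $B':=B\setminus\set{c_j}$ and $J:=\setm{k\leq n}{d_k(B')<d_k(B)}$. Then $j\in J$, and an index $k\neq j$ belongs to~$J$ if{f} $k>0$ and $D_k(B)=\set{c_j}$. For such an index, \eqref{Eq:Inside} and~(S3) give $k-1\in J$. Hence $J=\set{j,\dots,e}$ for some~$e$.

If $k\notin J$, then~$c_k$ has position~$k$ in $w(B')$; this is clear for $k=0$, and it follows from Lemma~\ref{L:Word}(i) otherwise. Let $j<k\leq e$. Then $R_k(B)=B'\setminus\set{c_k}$, so $c_k\notin F_{k-1}(B'\setminus\set{c_k})$ by~(S2). By Lemma~\ref{L:Frame}, $c_k$ must be one of the first~$k$ letters of $w(B')$. The positions below~$j$ are already occupied, so induction on~$k$ shows that~$c_k$ has position $k-1$. Only position~$e$ is left, and it carries a new letter.
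\end{proof}

Thus a deletion preserves the relative order of the surviving letters. Furthermore, \emph{for each letter of $w(B)$, there is at most one other letter whose deletion changes its position}: the letter at position~$k$ can be moved by the deletion of~$c_j$ only if $D_k(B)=\set{c_j}$.

\begin{proposition}\label{P:n+3}
The set~$H$ has at most $n+2$ elements.
\end{proposition}

\begin{proof}
Otherwise we may assume that $|H|=n+3$. Let $w(H)=c_0\dots c_n$. For $j\leq n$, put $H_j:=H\setminus\set{c_j}$, and let~$e_j$ and~$z_j$ be given by Lemma~\ref{L:Delete}. Only two elements of~$H$ are not letters of $w(H)$, while $n+1\geq5$. Hence there are $i<j<l$ with $z_i=z_j=z_l$. Call this element~$u$.

Let $g<h$ be two of the indices $i$, $j$, $l$, and let $k\notin\set{g,h}$. In $w(H_g)$, the letter~$c_k$ precedes~$u$ if{f} $k\leq e_g$. In $w(H_h)$, it does so if{f} $k\leq e_h$. Both words pass their relative order on to $w(H_g\cap H_h)$. Therefore
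 \begin{equation}\label{Eq:Order}
 k\leq e_g\ \Longleftrightarrow\ k\leq e_h\,,\qquad
 \text{for all }k\leq n\text{ with }k\notin\set{g,h}\,.
 \end{equation}
If $e_h>h$, then~\eqref{Eq:Order} gives $e_g\geq h+1$, so $D_{h+1}(H)$ equals both~$\set{c_g}$ and~$\set{c_h}$, which is absurd. Hence $e_j=j$ and $e_l=l$. Applying~\eqref{Eq:Order} to $(g,h,k)=(i,j,l)$, we also obtain $e_i<l$.

Let $g\in\set{i,j}$. In $w(H_g)$, the letter~$u$ has position $e_g<l$, and~$c_l$ has position~$l$. So~$u$ still has position~$e_g$ in $w(H_g\cap H_l)$. However, $u$ has position~$l$ in $w(H_l)$. Thus the deletions of~$c_i$ and of~$c_j$ from~$H_l$ both move~$u$, a contradiction.
\end{proof}

We now combine Propositions~\ref{P:Forcing} and~\ref{P:n+3} with the consequence of~$\GCH$ recalled in Section~\ref{S:Intro}.

\begin{corollary}\label{C:n+3}
Assume~$\GCH$, let~$\gl$ be regular, and let $n\geq4$. Then the relation $(\gl^{+n},n,\gl)\to n+3$ holds, and it fails in a cardinal-preserving generic extension. In particular, if~$\ZFC$ is consistent, then it does not decide $(\aleph_4,4,\aleph_0)\to7$.
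\end{corollary}

\section{Doubly exponential upper bounds}\label{S:Double}

In this section we fix $n\geq4$ and an $n$-frame on a finite set~$H$. We put $N:=n+2$, and the index~$k$ ranges over $\set{0,\dots,n}$. By Lemma~\ref{L:Frame},
 \begin{equation}\label{Eq:Breadth}
 \text{every }T\in[H]^N\text{ has an element }x\text{ such that }
 x\in F_n(T\setminus\set{x})\,.
 \end{equation}
We say that a set $A\subseteq H$ \emph{covers} a pair $\set{y,z}\subseteq H\setminus A$ if
 \[
 d_k(y,z)\leq\max\set{d_k(A\cup\set{y}),d_k(A\cup\set{z})}\,,\quad\text{for all }k\,.
 \]
Our first lemma is a form of the standard Erd\H{o}s--Szekeres argument on monotone paths.

\begin{lemma}\label{L:Cover}
Suppose that the frame is $r$-free and let $A\in[H]^{r-2}$. Then $H\setminus A$ is a union of at most $2^{2^{n+1}}$ sets, none of which contains a pair covered by~$A$.
\end{lemma}

\begin{proof}
Put $f_k(y):=d_k(A\cup\set{y})$ and $\sigma(y,z):=\setm{k}{f_k(y)\leq f_k(z)}$. Classify the elements~$z$ of $H\setminus A$ according to the set
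 \[
 \Sigma(z):=\setm{\sigma(y,z)}{y<z\text{ and }A\text{ covers }\set{y,z}}\,.
 \]
Suppose that $x<c$, that~$A$ covers $\set{x,c}$, and that $\Sigma(x)=\Sigma(c)$. Then there is $b<x$ such that~$A$ covers $\set{b,x}$ and $\sigma(b,x)=\sigma(x,c)$. For each~$k$, it follows that $f_k(x)\leq\max\set{f_k(b),f_k(c)}\leq d_k(A\cup\set{b,c})$. As both pairs are covered, the same upper bound holds for $d_k(b,x)$ and $d_k(x,c)$. Hence $x\in F_n(A\cup\set{b,c})$, which contradicts $r$-freeness.
\end{proof}

The next lemma finds pairs that are at least as wide as a sizable subset. Its proof combines a count of fractional Helly type with the averaging familiar from dependent random choice.

\begin{lemma}[Selection Lemma]\label{L:Select}
Let~$q$ be a positive integer, and put $Q:=2^{n+1}q$ and $\Lambda:=2^{63NQ}$. Let $Y\subseteq H$ with $|Y|\geq\Lambda$, and let~$\chi$ and~$\psi$ be maps on~$[Y]^2$ taking at most~$q$, respectively~$2^Q$, values. Then there are disjoint sets $U,V,Z\subseteq Y$, with $|U|=|V|=N$ and $|Z|\geq|Y|/\Lambda$, such that
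\begin{itemize}
\item[(i)] $\chi$ is constant on the pairs joining $U\cup V$ to~$Z$;
\item[(ii)] for each $T\in\set{U,V}$, the map~$\psi$ is constant on the pairs joining~$T$ to~$Z$;
\item[(iii)] for each~$k$, there is $T_k\in\set{U,V}$ with $d_k(e)\geq d_k(Z)$ for all $e\in[T_k]^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M:=N^{N^2}$ and $L:=2^{21Q}$, so $\Lambda=L^{3N}$. As $2+(N^3+1)\lg N\leq9\cdot2^N$ for $N\geq6$, we have $4NM^N\leq2^{18Q}$. Discard at most half of~$Y$, so that its cardinality becomes $m=Ls$ for an integer~$s$. It now suffices to achieve $|Z|\geq2m/\Lambda$.

For each~$k$, we partition~$Y$ into~$L$ sets of size~$s$, the \emph{$k$-blocks}, by repeatedly removing an $s$-element set on which~$d_k$ is as small as possible. Let $g_k(y)$ be the value of~$d_k$ on the $k$-block containing~$y$. By considering the first $k$-block that meets a set $B\subseteq Y$, we see that
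 \begin{equation}\label{Eq:Block}
 |B|\geq s\ \Longrightarrow\ d_k(B)\geq\min g_k``B\,.
 \end{equation}

\step{Step 1: spread sets}
Let $S\subseteq Y$ with $|S|\geq2^{-3Q}m$, so that $|S|\geq4NM^Ns$. Put $\tau_k:=\min g_k``S$. Call $T\in[S]^N$ \emph{spread in~$S$} if $d_k(e)\geq\tau_k$ for all~$k$ and all $e\in[T]^2$. We claim that a random $N$-element subset of~$Y$ is spread in~$S$ with probability at least~$L^{-N}$.

Call $B\subseteq S$ \emph{narrow} if $d_k(B)<\tau_k$ for some~$k$. By~\eqref{Eq:Block}, narrow sets have fewer than~$s$ elements. By~\eqref{Eq:Breadth}, every narrow $N$-element set has the form $A\cup\set{x}$, where~$A$ is narrow, $|A|=N-1$, and $x\in F_n(A)\cap S$. The set $F_n(A)\cap S$ is narrow as well, by Lemma~\ref{L:Frame}(iii). Hence the proportion of narrow sets in~$[S]^N$ is at most
 \[
 s\binom{|S|}{N-1}\Big/\binom{|S|}{N}\leq\frac{2sN}{|S|}\leq\frac1{2M^N}\,.
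 \]
So at least half of the $M$-element subsets of~$S$ contain no narrow $N$-element set. In such a subset, color each pair~$e$ by the least~$k$ with $d_k(e)<\tau_k$, using an extra color if there is none. Ramsey's Theorem provides a homogeneous $N$-element set. It is not narrow, so it is spread. Therefore the proportion of spread sets in~$[S]^N$ is at least $1/(2M^N)$. A random $N$-element subset of~$Y$ lies in~$S$ with probability at least $(|S|/2m)^N\geq2^{-(3Q+1)N}$, and the claim follows.

\step{Step 2: the same color on both sides}
For $y<z$ in~$Y$, let the \emph{color} of $(y,z)$ consist of $\chi(\set{y,z})$ and the set $\setm{k}{g_k(y)\leq g_k(z)}$. There are at most~$Q$ colors. Let $I(z)$ be the set of colors that occur on at least $2^{-2Q}m$ pairs $(y,z)$ with $y<z$. Define $O(z)$ likewise, from the pairs $(z,y)$ with $z<y$. Call~$z$ \emph{good} if $I(z)\cap O(z)\neq\es$.

Let~$W$ be a set of elements that are not good and that all have the same $I(z)$. If $y<z$ in~$W$, then the color of $(y,z)$ lies outside $I(z)$ or outside $O(y)$. Hence $\binom{|W|}{2}\leq2|W|Q2^{-2Q}m$, so $|W|\leq4Q2^{-2Q}m+1$. Thus all elements of~$Y$ are good, with at most $4Q2^{-Q}m+2^Q\leq m/2$ exceptions.

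For each good~$z$, we can choose a set~$U_z$ below~$z$ and a set~$V_z$ above~$z$, each with at least $2^{-3Q}m$ elements, such that all pairs joining~$z$ to $U_z\cup V_z$ have the same color, and $y\mapsto\psi(\set{y,z})$ is constant on each of~$U_z$ and~$V_z$. By the definition of the colors,
 \begin{equation}\label{Eq:Side}
 g_k(z)\leq\min g_k``U_z\quad\text{or}\quad g_k(z)\leq\min g_k``V_z\,,
 \qquad\text{for each }k\,.
 \end{equation}

\step{Step 3: averaging}
Choose~$U$ and~$V$ independently at random in~$[Y]^N$. By Step~1, for some outcome there are at least $m/(2L^{2N})$ good elements~$z$ such that~$U$ is spread in~$U_z$ and~$V$ is spread in~$V_z$. Classify those~$z$ according to the associated value of~$\chi$, the two associated values of~$\psi$, and the $n+1$ blocks containing~$z$. There are at most $q2^{2Q}L^{N-1}\leq L^N/4$ classes, so some class~$Z$ has at least $2m/\Lambda$ elements. The set~$Z$ lies between~$U$ and~$V$, and~(i) and~(ii) hold. Finally, $d_k(Z)\leq g_k(z)$ for $z\in Z$, because~$Z$ is contained in a $k$-block. Together with~\eqref{Eq:Side}, this gives~(iii).
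\end{proof}

\begin{proposition}\label{P:Six}
If the frame is $6$-free, then $|H|<2^{(n+2)2^{n+7}}$.
\end{proposition}

\begin{proof}
Suppose otherwise, and apply Lemma~\ref{L:Select} to $Y:=H$, with $q:=1$ and constant maps~$\chi$ and~$\psi$. As $|H|\geq2^{64NQ}$, we get $|Z|>2^Q=2^{2^{n+1}}$. Let~$A$ consist of two elements of~$U$ and two elements of~$V$. Then $d_k(A)\geq d_k(Z)$ for all~$k$, so~$A$ covers every pair in~$Z$. This contradicts Lemma~\ref{L:Cover}.
\end{proof}

For order four, the set~$A$ can contain only one element from each of~$U$ and~$V$. We shall iterate the Selection Lemma, and measure our progress by the following notion.

\begin{definition}\label{D:Witness}
A \emph{$k$-witness} for a pair $e\subseteq H$ is a (possibly empty) set~$\mathcal{W}$ of pairwise disjoint pairs in $H\setminus e$ such that $d_k(p)\geq d_k(e)$ for each $p\in\mathcal{W}$, while $d_k(u,v)<d_k(e)$ whenever~$u$ and~$v$ lie in distinct members of $\mathcal{W}\cup\set{e}$.
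\end{definition}

\begin{lemma}\label{L:Witness}
Every $k$-witness has at most~$n$ members.
\end{lemma}

\begin{proof}
Otherwise, pick one point in each of~$N$ members of $\mathcal{W}\cup\set{e}$. By~\eqref{Eq:Breadth}, one of those points~$u$ belongs to $F_n(A)$, where~$A$ is the set of the others. Let $\set{u,v}$ be the member containing~$u$. Then $u\in F_n(A\cup\set{v})$, so $d_k(u,v)\leq d_k(A\cup\set{v})<d_k(e)$, a contradiction.
\end{proof}

\begin{proposition}\label{P:Four}
If the frame is $4$-free, then $|H|<2^{(2n+4)^{2n+4}}$.
\end{proposition}

\begin{proof}
Put $q:=(n+1)^{n+1}$, $Q:=2^{n+1}q$, and $\Gamma:=2^{64NQ}$. As
 \[
 (q+1)\lg\Gamma\leq2^{n+8}Nq^2\leq(2n+4)^{2n+4}\,,
 \]
it suffices to refute the assumption that $|H|\geq\Gamma^{q+1}$.

For $i\leq q+1$, we construct decreasing sets $Y_i\subseteq H$ with $|Y_i|\geq\Gamma^{q+1-i}$. For each~$k$, we also construct increasing collections~$\mathcal{L}_k^i$ of sets of pairs, with $|\mathcal{L}_k^i|\leq1+i\binom N2$, such that
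 \begin{equation}\label{Eq:Inv}
 p\cap Y_i=\es\ \text{ and }\ d_k(p)\geq d_k(Y_i)\,,\qquad
 \text{whenever }p\in\mathcal{W}\in\mathcal{L}_k^i\,.
 \end{equation}
We start with $Y_0:=H$ and $\mathcal{L}_k^0:=\set{\es}$.

Suppose that stage $i\leq q$ has been reached. For each $e\in[Y_i]^2$ and each~$k$, choose in~$\mathcal{L}_k^i$ a $k$-witness for~$e$ of largest cardinality. Let $\psi_i(e)$ be the sequence of those $n+1$ witnesses, and let $\chi_i(e)$ be the sequence of their cardinalities. By Lemma~\ref{L:Witness}, $\chi_i$ takes its values in the $q$-element set $\set{0,\dots,n}^{n+1}$. The map~$\psi_i$ takes at most $(qN^2)^{n+1}\leq2^{q(n+1)}\leq2^Q$ values. Let $U$, $V$, $Z$, and the~$T_k$ be given by Lemma~\ref{L:Select} for $Y_i$, $\chi_i$, $\psi_i$. Denote by~$v_i$ the value of~$\chi_i$ on the pairs joining $U\cup V$ to~$Z$. All pairs joining~$T_k$ to~$Z$ have the same chosen $k$-witness~$\mathcal{W}_k$, and $|\mathcal{W}_k|=v_i(k)$. We put
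 \[
 \mathcal{L}_k^{i+1}:=\mathcal{L}_k^i\cup\setm{\mathcal{W}_k\cup\set{p}}{p\in[T_k]^2}\,.
 \]
By~$N^2$ applications of Lemma~\ref{L:Cover}, there is $Y_{i+1}\subseteq Z$, with
 \[
 |Y_{i+1}|\geq2^{-N^22^{n+1}}|Z|\geq|Y_i|/\Gamma\,,
 \]
in which no pair is covered by any set $\set{a,b}$ with $a\in U$ and $b\in V$. Condition~\eqref{Eq:Inv} is preserved, so the construction goes through.

We claim that every pair $e\subseteq Y_{i+1}$ has, for some~$k$, a $k$-witness in $\mathcal{L}_k^{i+1}$ with $v_i(k)+1$ members. Put
 \[
 P_k:=\setm{a\in T_k}{d_k(a,x)<d_k(e)\text{ for both }x\in e}\,.
 \]
Suppose that each~$P_k$ has at most one element. As $N>n+1$, there are $a\in U$ and $b\in V$ outside all the~$P_k$. For each~$k$, one of~$a$, $b$ belongs to $T_k\setminus P_k$. Hence $\set{a,b}$ covers~$e$, contrary to the choice of~$Y_{i+1}$.

So some~$P_k$ contains a pair~$p$. We check that $\mathcal{W}_k\cup\set{p}$ is a $k$-witness for~$e$. By~\eqref{Eq:Inv}, at stages~$i$ and $i+1$, only the strict inequalities of Definition~\ref{D:Witness} need a proof. For $u\in p$ and $v\in e$, they hold by the definition of~$P_k$. In the remaining cases, $u$ and~$v$ lie in distinct members of $\mathcal{W}_k\cup\set{\set{a,x}}$, for suitable $a\in p$ and $x\in e$. As~$\mathcal{W}_k$ is a $k$-witness for $\set{a,x}$, we get $d_k(u,v)<d_k(a,x)<d_k(e)$. This proves the claim.

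Let $i<j\leq q$. Then $v_j=\chi_j(e)$ for some pair $e\subseteq Y_j\subseteq Y_{i+1}$. As $\mathcal{L}_k^{i+1}\subseteq\mathcal{L}_k^j$, the claim gives $v_j(k)>v_i(k)$ for some~$k$. Thus $v_0$, \dots, $v_q$ are $q+1$ distinct elements of a $q$-element set, a contradiction.
\end{proof}

Since~$F_n$ is isotone, an $r$-free frame on a set with more than~$r$ elements is $r'$-free for every $r'\leq r$. Hence Propositions~\ref{P:Six} and~\ref{P:Four} have the following consequence.

\begin{corollary}\label{C:Double}
Assume~$\GCH$, let~$\gl$ be regular, and let $n\geq4$. The extension given by Proposition~\textup{\ref{P:Forcing}} satisfies $(\gl^{+n},r,\gl)\not\to2^{(2n+4)^{2n+4}}$ for $4\leq r\leq n$, and $(\gl^{+n},r,\gl)\not\to2^{(n+2)2^{n+7}}$ for $6\leq r\leq n$.
\end{corollary}

\section{Discussion}\label{S:Discussion}

Our results can be read in terms of the truncated cubes $\mathrm{B}_m({\leqslant}r)$ of \cite[Section~5]{GiWe}. It is shown there that, for $r<m$, the Kuratowski index of $\mathrm{B}_m({\leqslant}r)$ is the least~$n$ such that $(\gl^{+(n-1)},r,\gl)\to m$ for all infinite~$\gl$. By Corollaries~\ref{C:Nine} and~\ref{C:n+3}, the index of $\mathrm{B}_m({\leqslant}4)$, for $7\leq m\leq9$, is always~$5$ or~$6$, and both values are consistent. By Dushnik's formula, as quoted in~\cite{GiWe}, the order-dimension of $\mathrm{B}_9({\leqslant}4)$ is~$8$. So Corollary~\ref{C:Nine} is out of reach of the bound of the Kuratowski index by the order-dimension.

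With the notation of Section~\ref{S:Intro}, we have proved that
 \[
 \bigl(\tfrac14-o(1)\bigr)n\leq\lg\lg m(n,4)\leq(2+o(1))\,n\lg n\,.
 \]
We do not know whether the factor $\lg n$ can be removed. Section~\ref{S:Double} makes no use of~(S3), so that frames may still have more to give. For $r\geq6$, the dependence on~$r$ of the ratio of $\lg\lg m(n,r)$ to~$n$ is not determined. Our negative results are proved only for regular~$\gl$. Finally, the first value left open is $m(5,4)$: does~$\ZFC$ prove $(\aleph_5,4,\aleph_0)\to10$?

\begin{thebibliography}{99}

\bibitem{AvPi}
A. Avil\'es and C. Pi\~na,
\emph{Free sets for set-mappings relative to a family of sets},
arXiv:1607.03291.

\bibitem{EHMR}
P. Erd\H{o}s, A. Hajnal, A. M\'at\'e, and R. Rado,
``Combinatorial Set Theory: Partition Relations for Cardinals'',
North-Holland, Amsterdam, 1984.

\bibitem{GillTh}
P. Gillibert,
``Points critiques de couples de vari\'et\'es d'alg\`ebres'',
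doctoral thesis, Universit\'e de Caen, 2008.

\bibitem{GiWe}
P. Gillibert and F. Wehrung,
\emph{An infinite combinatorial statement with a poset parameter},
Combinatorica~\textbf{31} (2011), 183--200; arXiv:0902.4448.

\bibitem{HaMa75}
A. Hajnal and A. M\'at\'e,
\emph{Set mappings, partitions, and chromatic numbers},
Logic Colloquium '73, North-Holland, Amsterdam, 1975, 347--379.

\bibitem{KoSh00}
P. Komj\'ath and S. Shelah,
\emph{Two consistency results on set mappings},
J. Symbolic Logic~\textbf{65} (2000), 333--338.

\bibitem{Kura51}
C. Kuratowski,
\emph{Sur une caract\'erisation des alephs},
Fund. Math.~\textbf{38} (1951), 14--17.

\bibitem{Laza36}
D. L\'az\'ar,
\emph{On a problem in the theory of aggregates},
Compositio Math.~\textbf{3} (1936), 304.

\bibitem{Lind69}
B. Lindstr\"om,
\emph{Determination of two vectors from the sum},
J. Combinatorial Theory~\textbf{6} (1969), 402--407.

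\bibitem{MoSh18}
S. Mohsenipour and S. Shelah,
\emph{Set mappings on 4-tuples},
Notre Dame J. Form. Log.~\textbf{59} (2018), 405--416; arXiv:1510.02216.

\bibitem{Spen71}
J. Spencer,
\emph{Minimal scrambling sets of simple orders},
Acta Math. Acad. Sci. Hungar.~\textbf{22} (1971/72), 349--353.

\bibitem{Todo07}
S. Todorcevic,
``Walks on Ordinals and Their Characteristics'',
Progress in Mathematics~\textbf{263}, Birkh\"auser, Basel, 2007.

\end{thebibliography}
\end{document}
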